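# One Comparison Establishes Egalitarianism in Legislative Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranov, Ali, Bernheim, and Palfrey (2025) show that, as a proposer's beliefs about two voters' acceptance thresholds become diffuse, her optimal offer converges to one that excludes one voter and shares the surplus equally with the other. Their proof solves the limiting problem and then transfers the solution to nearby problems through Γ-convergence. We give an elementary proof of the full result. We compare an optimal offer with the claimed limit and complete a square. The resulting inequality identifies the proposer's share, forces the exclusion of one voter, and bounds the error in her share.

## 1 Introduction

A legislator who needs one more vote, and does not know what it will cost, must decide how much to concede and among how many colleagues to spread the concession. Agranov, Ali, Bernheim, and Palfrey (2025, henceforth AABP) resolve both questions for a three-person legislature in which the proposer's beliefs are nearly diffuse. Their Proposition 1 says that she concedes about half of the surplus and directs almost all of it to a single partner. Our objective is to prove this proposition as simply as possible.

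An example conveys the idea. Alice proposes a division of a dollar, needs the vote of either Bob or Carol, and earns nothing if she fails. She regards the smallest share each would accept as uniform on $[0,1]$, though the two thresholds may be correlated. If she concedes a total of $t$, the two acceptance probabilities add up to $t$. Her offer therefore passes with probability $t-q$, where $q$ is the probability that *both* accept. Her expected payoff is

$$
(1-t)(t-q)=\frac14-\Big(t-\frac12\Big)^2-(1-t)\,q .
$$

Offering one half to Bob alone earns $1/4$. Any other offer is subject to two penalties, one for conceding the wrong total and one for buying a redundant vote.

This accounting survives when beliefs are only approximately uniform. If each marginal distribution is within a small $\varepsilon$ of the uniform, an offer that does as well as the equal split with Bob can incur penalties of at most a constant times $\varepsilon$. Both penalties must therefore vanish with $\varepsilon$, and that yields the proposition. There is no need to solve the limiting problem first, or to invoke a theorem on the continuity of maximizers.

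Section 2 discusses earlier work. Section 3 sets out the model, states the result, and explains the argument. Section 4 concludes. The Appendix contains the complete proof.

## 2 Related Literature

This paper touches two literatures, one on legislative bargaining and one on the stability of optimal decisions.

The first descends from Baron and Ferejohn (1989). Chen and Eraslan (2014) and Piazolo and Vanberg (2025) study three-player games with privately informed legislators, focusing on communication and signaling, respectively. The model and proposition considered here are due to AABP, and theirs is the only earlier proof we know. It consists of six lemmas. Three solve the limiting problem by discarding dominated offers, merging the two concessions, and applying a first-order condition. Two establish semicontinuity and existence. The last uses the Portmanteau Theorem and results on Γ-convergence to carry the solution to nearby problems.

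We retain two of their ideas. One is to apply inclusion–exclusion to the probability of passage, as they do for the limiting belief in their Lemma 2. The other is the standard semicontinuity argument for the existence of an optimum. The simplification comes from applying inclusion–exclusion directly to the *approximating* beliefs and keeping the overlap term. One inequality then replaces both the analysis of the limiting problem and the stability argument. We do not rely on any of their lemmas.

In the second literature, it is a familiar principle that a perturbation cannot move a maximizer far if the objective falls off quadratically around it; see Bonnans and Shapiro (2000, Chapter 4). Our inequality is a hands-on instance of that principle. In a similar spirit, Hart and Nisan (2025) derive the continuity of a monopolist's optimal revenue from an explicit inequality. We also use the observation of Pólya (1920) that distribution functions converging to a continuous one do so uniformly, and we include its short proof for the case we need.

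## 3 Theoretical Principles

Section 3.1 describes the proposer's problem. Section 3.2 states the result, and Section 3.3 records some by-products of the proof.

### 3.1 The Proposer's Problem

Player $A$ chooses an offer $s=(s_A,s_B,s_C)$ of nonnegative shares that sum to one. Player $i\in\{B,C\}$ supports it exactly when $s_i\ge\tau_i$, and one supporter suffices for passage. The proposer's belief about the thresholds $(\tau_B,\tau_C)$ is a joint CDF $G$ on $\mathbb R^2$, with marginals $G_B$ and $G_C$. By inclusion–exclusion, the offer passes with probability

$$
\Lambda(s,G)=G_B(s_B)+G_C(s_C)-G(s_B,s_C). \tag{1}
$$

If rejection is worth $e$ to her, her expected payoff is

$$
\pi(s,G,e)=e+(s_A-e)\,\Lambda(s,G).
$$

An offer is *optimal for $(G,e)$* if it maximizes this payoff.

In the limiting problem, rejection is worth $d\in[0,1)$.[^1] The belief is a joint CDF $H$ whose two marginals both equal $U$, the uniform CDF on $[0,\bar\tau]$, where $\bar\tau\ge 1/2$. Dependence between the thresholds is limited only by AABP's assumption.

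**Assumption 1.** *$H(x,x)>0$ whenever $x>0$.*

We write $(H_n,d_n)\to(H,d)$ if $H_n\to H$ weakly and $d_n\to d$. The beliefs $H_n$ are otherwise arbitrary: they may be asymmetric, have atoms, or have unbounded support.

### 3.2 Why Diffuse Beliefs Lead To Egalitarianism

Let $m=(1-d)/2$ be half of the surplus, and define the *benchmark offer*

$$
s^*=(d+m,\;m,\;0)=\Big(\frac{1+d}{2},\;\frac{1-d}{2},\;0\Big).
$$

**Proposition 1 (AABP).** *Suppose Assumption 1 holds and $(H_n,d_n)\to(H,d)$. Optimal offers for $(H_n,d_n)$ exist for all large $n$. Every sequence of optimal offers converges to $s^*$, under the convention that the larger of the two non-proposers' shares is listed first.*

When $d=0$, the limit is the equal split within a minimal winning coalition, $(1/2,1/2,0)$.

We sketch the proof here and give it in full in the Appendix. Suppose the marginals of $G$ are within a small $\varepsilon$ of $U$, and $e$ is within $\varepsilon$ of $d$. We show that any offer $s$ that does as well as $s^*$ has $s_A>d$ and satisfies

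$$
\underbrace{\frac{(s_A-s_A^*)^2}{\bar\tau}}_{\text{wrong total}}
\;+\;
\underbrace{(s_A-d)\,G(s_B,s_C)}_{\text{redundant vote}}
\;\le\;6\varepsilon. \tag{2}
$$

As $\varepsilon\to0$, the first term pins down the proposer's share. The second then drives the probability of unanimous support to zero. Under Assumption 1, that can happen only if one voter's share tends to zero.

### 3.3 What Else Does The Comparison Show?

First, it supplies a rate. By (2), the proposer's optimal share is within $\sqrt{6\bar\tau\varepsilon}$ of $(1+d)/2$, however the thresholds are correlated.

Second, the joint beliefs need not converge. The proof uses only that $d_n\to d$, that both marginals of $H_n$ converge to $U$, and that $\liminf_n H_n(x,x)>0$ for every $x>0$.

Third, it describes the limiting problem even when Assumption 1 fails. With $\varepsilon=0$, inequality (2) says that every optimal offer has $s_B+s_C=m$ and $H(s_B,s_C)=0$. By (1), all offers with these two properties earn $d+m^2/\bar\tau$. Since an optimum exists, they are exactly the optimal offers. This recovers AABP's observation that perfectly negatively correlated thresholds can produce a whole segment of optima.

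## 4 Conclusion

AABP's proposition follows from a single comparison with the offer it names. The comparison isolates two costs, conceding the wrong amount and paying for a vote that is not needed, and shows that an optimizing proposer with nearly diffuse beliefs bears almost none of either.

The argument exploits the fact that one supporter suffices for passage. In larger legislatures, AABP note that oversized coalitions can outperform minimal ones. Finding a comparable decomposition of the proposer's payoff in that setting is a natural next step.

## A Appendix: Proof of Proposition 1

Recall that $2m=1-d$, that $0<m\le\min\{1,\bar\tau\}$, and that $s^*=(d+m,m,0)$. We use two basic facts about weak convergence: it passes to marginals, and it implies convergence of CDFs at every continuity point of the limit.

We start with the comparison.

**Lemma 1.** *Let $0\le\varepsilon<m^2/(2\bar\tau)$. Suppose $|e-d|\le\varepsilon$ and $|G_i(x)-U(x)|\le\varepsilon$ for all $x$ and $i\in\{B,C\}$. If $\pi(s,G,e)\ge\pi(s^*,G,e)$, then $y\equiv s_A-d$ is positive and*

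$$
\frac{(y-m)^2}{\bar\tau}+y\,G(s_B,s_C)\le 6\varepsilon .
$$

*Proof.* Write the payoff as $\pi=d+(s_A-d)\Lambda+(e-d)(1-\Lambda)$. The last term differs by at most $\varepsilon$ between any two offers. Moreover, $\Lambda(s^*,G)\ge G_B(m)\ge m/\bar\tau-\varepsilon$. Since $s$ does as well as $s^*$,

$$
y\,\Lambda(s,G)\;\ge\; m\,\Lambda(s^*,G)-\varepsilon\;\ge\;\frac{m^2}{\bar\tau}-2\varepsilon\;>\;0 .
$$

In particular, $y>0$. Next, $s_B+s_C=2m-y$, so $y\le2m\le 2$. Using (1) and the bound $G_i(x)\le x/\bar\tau+\varepsilon$ for $x\ge0$,

$$
y\,\Lambda(s,G)\;\le\; y\Big(\frac{2m-y}{\bar\tau}+2\varepsilon-G(s_B,s_C)\Big)
\;\le\;\frac{m^2-(y-m)^2}{\bar\tau}+4\varepsilon-y\,G(s_B,s_C).
$$

Combining the two displays gives the claim. ∎

Convergence of optimal offers follows directly.

**Lemma 2.** *Under the hypotheses of Proposition 1, let $s^n$ be optimal for $(H_n,d_n)$. Then $s^n_A\to d+m$, $\max\{s^n_B,s^n_C\}\to m$, and $\min\{s^n_B,s^n_C\}\to0$.*

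*Proof.* *Step 1.* Let $\varepsilon_n$ be the largest of $|d_n-d|$ and the two distances $\sup_x|H_{n,i}(x)-U(x)|$. We check that $\varepsilon_n\to0$. Fix a positive integer $k$. For large $n$, each marginal $H_{n,i}$ is within $1/k$ of $U$ at the points $0,\bar\tau/k,\dots,\bar\tau$. Across these points $U$ climbs from $0$ to $1$ in steps of $1/k$, so monotonicity keeps $H_{n,i}$ within $2/k$ of $U$ everywhere.

*Step 2.* For large $n$, Lemma 1 applies to $s^n$ with $\varepsilon=\varepsilon_n$. Both terms on its left side are nonnegative, so both tend to zero. The first gives $s^n_A-d\to m$, and hence $s^n_B+s^n_C\to m$. Because $m>0$, the second then gives $H_n(s^n_B,s^n_C)\to0$.

Fix $x>0$. The CDF $H$ is continuous because its marginals are, so $H_n(x,x)\to H(x,x)$, which is positive by Assumption 1. Thus $H_n(s^n_B,s^n_C)<H_n(x,x)$ for large $n$, and monotonicity of $H_n$ forces $\min\{s^n_B,s^n_C\}<x$. The smaller share therefore tends to $0$, and the larger one tends to $m$. ∎

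It remains to confirm that optimal offers exist.

**Lemma 3.** *For every belief $G$ and every $e<1$, there is an optimal offer for $(G,e)$.*

*Proof.* Offers with $s_A<e$ earn at most $e$, and $(1,0,0)$ earns at least $e$. We can therefore take a maximizing sequence $s^k$ with $s^k_A\ge e$ and, by compactness, assume $s^k\to s$. For each $\delta>0$ and all large $k$,

$$
\Lambda(s^k,G)\le\Pr\nolimits_G\big(\tau_B\le s_B+\delta\ \text{ or }\ \tau_C\le s_C+\delta\big),
$$

and the right side decreases to $\Lambda(s,G)$ as $\delta\downarrow0$. Since $s^k_A-e\ge0$, it follows that $\lim_k\pi(s^k,G,e)\le\pi(s,G,e)$, so $s$ is optimal. ∎

Because $d_n<1$ for all large $n$, Lemmas 2 and 3 together prove Proposition 1. ∎

[^1]: AABP write only $d<1$, but $d$ is an expected share and so is nonnegative. Our proof uses nonnegativity only through $m=(1-d)/2\le\min\{1,\bar\tau\}$, so it also covers every negative $d$ satisfying that bound. For any other negative $d$, the stated limit is either infeasible or strictly worse under $H$ than offering $\bar\tau$ to one voter. We place no sign restriction on $d_n$.
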